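\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\ri{\mathrm{i}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CP{{\C}P}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fc{{\mathfrak c}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calN{\mathcal N}
\def\calO{\mathcal O}
\def\di{\partial}
\def\tU{\widetilde U}
\def\tP{\widetilde P}
\def\tq{\widetilde q}
\def\hU{\widehat U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem{nex}{Example}
\numberwithin{nex}{section}

\begin{document}
\title[Finite-Gap Approximation]{Finite-Gap Approximation for Periodic Lax Operators and Knots in Pseudoconformal $S^3$}
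\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite-gap potentials are dense among smooth periodic potentials for Lax operators with rational spectral parameter whose polar parts have a constant semisimple normal form. The size of the matrices, the number and order of the poles, and the finite reduction group are arbitrary. This extends the Marchenko--Ostrovskii approximation theorem to the $n$-wave, vector NLS, affine Toda, Gelfand--Dickey and generalized Drinfeld--Sokolov systems. As an application, every Legendrian or transverse knot type in $S^3$ contains a finite-gap curve, which moves rigidly under all flows of its hierarchy in a subspace of finite codimension.
\end{abstract}
\maketitle

\section{Introduction}
An integrable flow for curves comes with a supply of explicit solutions, the finite-gap curves. What these can tell us about closed curves in general depends on whether every closed curve is a limit of closed finite-gap curves. Behind this lies a question as old as the finite-gap method: {\em is every smooth periodic potential of a soliton equation a limit of finite-gap potentials with the same period?} So far this question has been treated one equation at a time.

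\begin{nex}
For Hill's operator, and hence for the KdV equation, the question goes back to Novikov \cite{No}. The answer is yes, by the work of Marchenko and Ostrovskii \cite{MO}, which describes the periodic spectra through conformal maps onto slit domains.
\end{nex}

\begin{nex}
The answer is also yes for $2\times2$ Dirac operators, and hence for the nonlinear Schr\"odinger equation (NLS); see \cite{Tk,Gr}, and \cite{DM} for further results and history. Grinevich \cite{Gr} also proved that closed curves in $\R^3$ can be approximated by closed finite-gap vortex filaments, and he noted that the question was open for other systems. Klein and Kilian \cite{KK} extended his theorem to curves in two- and three-dimensional space forms. They record the expectation that density holds for integrable systems in general.
\end{nex}

\begin{nex}
The Lax matrix of the sinh-Gordon equation is again $2\times2$, but it has two poles. Klein \cite{Kl} proved density of the data of finite type in the course of constructing a spectral theory for this equation.
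\end{nex}

\begin{nex}
Less is known for larger matrices. McKean \cite{McK} studied the periodic third-order operator of the Boussinesq equation, and Schmidt \cite{Sc} developed the spectral theory of $n\times n$ first-order systems whose leading coefficient has distinct eigenvalues. For a family of multi-component systems, Quaschner and Steneker \cite{QS} recently showed that finite-gap solutions realize all finite jets at a point. (In two space dimensions there is also Krichever's work \cite{Kr} on KP II.) We are not aware of a published density theorem for scalar operators of arbitrary order, or for general matrix systems.
\end{nex}

In this article we answer the question affirmatively by an argument that does not depend on the equation. We consider a periodic Lax matrix $U(x,z)$, rational in $z$, whose polar parts can be gauged to be semisimple and independent of $x$. We show that $U$ is a $C^\infty$ limit of finite-gap Lax matrices with the same period, the same normal form of the polar parts, and the same symmetries (see Theorem \ref{mainthm} below). The theorem also allows the elliptic spectral parameter of the Landau--Lifshitz equation. We obtain the same result for the generalized Drinfeld--Sokolov hierarchies of semisimple type, where in addition the monodromy at $z=0$ can be kept fixed (Theorem \ref{DSthm}). In particular, every periodic operator $\di^n+u_{n-2}\di^{n-2}+\dots+u_0$ is a limit of periodic operators that commute with an operator of order prime to $n$ (Corollary \ref{scalarcor}).

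The proofs for $2\times2$ matrices attach a coordinate to each gap, and then set the distant coordinates to zero. For larger matrices, several Floquet multipliers may collide at once, and collisions of different pairs may come arbitrarily close together. We never examine the collisions. Instead, we cut the spectral plane along a large circle that avoids them, and we replace the operator outside the circle by a block-diagonal one. The mismatch along the circle is smaller than any given power of the radius, and we remove it by a contraction argument.

Several ingredients are classical: formal diagonalization \cite{DS}, reduction groups \cite{Mi}, and factorization on a contour \cite{ZS}. For first-order systems with distinct eigenvalues, asymptotics away from the collisions are developed in \cite{Sc}, and the link between finite-gap potentials and convergence of the formal diagonalization is due to Haak, Schmidt and Schrader \cite{HSS}. The new step is the gluing construction of Proposition \ref{glue}.

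\subsection*{The pseudoconformal 3-sphere}
Our starting point was the work of Calini and Ivey \cite{CI21} on $SU(2,1)$-invariant flows for curves in $S^3$. They realized the Boussinesq hierarchy by flows of Legendrian curves, and asked for a spectral parameter in the Frenet system, with a view to studying closed curves through spectral data. They later realized the Yajima--Oikawa equations by a flow of transverse curves, identified its Lax pair with a Frenet system, and observed torus knots that move rigidly \cite{CI24}. Closed critical curves of low-order invariant functionals are studied in \cite{MS,MNS}. We prove that closed finite-gap curves are dense in both settings, so that they realize every Legendrian and every transverse knot type (Theorem \ref{curvethm} and Corollary \ref{knotcor}).

\subsection*{Outline}
In \S2 we define the class of Lax matrices and give a criterion for the finite-gap property. In \S3 we prove the approximation theorem, give examples, and discuss time evolution. In \S4 we treat Drinfeld--Sokolov hierarchies and the closure condition, and in \S5 we apply the results to curves in $S^3$. We end with some open questions.

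\section{Periodic Lax Matrices}
Let $G\subset GL(n,\C)$ be a closed complex Lie subgroup with Lie algebra $\fg$. Let $\Sigma$ be a compact connected Riemann surface, and let $S\subset\Sigma$ be finite and nonempty. Unless we say otherwise, functions of $x$ other than fundamental solutions are smooth and $2\pi$-periodic. A prime denotes $\di=\di/\di x$, and orders of poles are bounded independently of $x$.

Let $U(x,z)$ be $\fg$-valued and holomorphic for $z\in\Sigma\setminus S$. Its fundamental solution and monodromy are defined by
$$F'=FU,\qquad F(0,z)=I,\qquad M(z)=F(2\pi,z).$$
A $G$-valued function $g$ acts by $U^g=g^{-1}Ug+g^{-1}g'$, so that $(U^{g_1})^{g_2}=U^{g_1g_2}$. A {\em Killing field} is a periodic $\fg$-valued solution of
$$Y'+[U,Y]=0$$
that is holomorphic on $\Sigma\setminus S$. Equivalently, $Y=F^{-1}CF$, where $C(z)\in\fg$ is holomorphic and commutes with $M(z)$. We call $Y$ {\em meromorphic} if it has at worst poles on $S$.

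\begin{defn}
The matrix $U$ is {\em finite-gap} if, for all $z$ outside a discrete subset of $\Sigma\setminus S$, the values $Y(0,z)$ of its meromorphic Killing fields span the whole centralizer of $M(z)$ in $\fg$.
\end{defn}

Suppose, for instance, that $G$ is $GL(n,\C)$ or $SL(n,\C)$ and that $M(z)$ generically has simple spectrum. Then some meromorphic Killing field $Y$ has the same property. Its eigenvectors give the Bloch solutions, which are therefore parametrized by the algebraic curve $\det(w-Y(0,z))=0$. Thus we recover the usual condition that the spectral curve has finite genus.

Reality conditions and other reductions are encoded by a finite group $K$ of automorphisms of $\Sigma$ and of $G$. Each element acts holomorphically on both or antiholomorphically on both, and we assume that $S$ is invariant. A function $\phi$ with values in $G$ or $\fg$ is {\em equivariant} if $\phi(x,\kappa z)=\kappa\,\phi(x,z)$ for all $\kappa\in K$. Near each $a\in S$ we choose a coordinate $\zeta$ with $\zeta(a)=\infty$. Since $K$ is finite, we can do this so that $K$ acts by maps $\zeta\mapsto c\zeta$ or $\zeta\mapsto c\bar\zeta$ with $|c|=1$.

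A {\em polar type} $Q$ assigns equivariantly to each $a\in S$ a nonzero polynomial in $\zeta$ without constant term, whose coefficients are commuting, ad-diagonalizable elements of $\fg$. Let $p$ be the largest of the degrees. At each $a$ we have $\fg=\bigoplus_\mu\fg^\mu$, where $\ad Q$ acts on $\fg^\mu$ as multiplication by a polynomial $\mu(\zeta)$ without constant term. We write
$$\fl=\fg^0,\qquad \fm=\bigoplus_{\mu\ne0}\fg^\mu,\qquad \fc=\text{the center of }\fl,$$
suppressing the dependence on $a$. Then $[\fl,\fg^\mu]\subset\fg^\mu$. The components of $\phi$ in $\fl\oplus\fm$ are denoted by $\phi_\fl$ and $\phi_\fm$.

\begin{defn}
A {\em Lax matrix of type $Q$} is an equivariant $\fg$-valued function $U$, holomorphic on a punctured neighborhood of $S$, such that $U^P-Q$ is holomorphic at $S$ for some equivariant $G$-valued $P$ that is holomorphic near $S$. We call
$$P(x,a)\quad\text{and}\quad (U^P-Q)_\fl(x,a)$$
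the {\em leading data} at $a$. We say that $U$ is {\em global} if it is holomorphic on $\Sigma\setminus S$, and {\em split} if $P$ can be chosen so that $U^P$ is $\fl$-valued.
\end{defn}

Every Lax matrix can be split to any finite order.

\begin{lemma}\label{formal}
Let $U$ be a Lax matrix of type $Q$.
\begin{enumerate}
\item[(a)] For each $N$ we can change $P$, keeping its values on $S$, so that
\begin{equation}\label{normalform}
U^P=Q+A+\rho,
\end{equation}
where $A$ is holomorphic near $S$ and $\fl$-valued, and $\rho=O(\zeta^{-N})$.
\item[(b)] Two admissible gauges $P$ for $U$ that agree at $a$ give the same leading data at $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=O(\zeta^{-1})$ and $\varphi(u)=(1-e^{-u})/u$. For holomorphic $B$,
\begin{equation}\label{gaugestep}
(Q+B)^{\exp X}=Q+\varphi(\ad X)\bigl([Q,X]+X'\bigr)+e^{-\ad X}B.
\end{equation}
If $B_\fm=O(\zeta^{-j})$, take $X=-(\ad Q)^{-1}B_\fm$, which is equivariant and $O(\zeta^{-j-1})$. Then \eqref{gaugestep} equals $Q+B_\fl+O(\zeta^{-j-1})$, and (a) follows by induction.

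In (b), the two gauges differ by a factor $\exp X$ with $X=O(\zeta^{-1})$. Since $\varphi(\ad X)=1+O(\zeta^{-1})$, equation \eqref{gaugestep} shows that $[Q,X]$ is holomorphic at $a$. It also shows that $B(x,a)$ changes by the value of $[Q,X]$ at $a$, which lies in $\fm$.
\end{proof}

In general this procedure diverges as $N\to\infty$. We now show that an exact splitting forces $U$ to be finite-gap. For use in \S4, we allow the gauge to have poles.

\begin{prop}\label{splitgap}
Let $U$ be holomorphic on $\Sigma\setminus S$. Suppose that $U^P=Q+A$ near $S$, where $A$ is holomorphic and $\fl$-valued and $P^{\pm1}$ have at worst poles on $S$. Then $U$ is finite-gap.

Moreover, fix $j\ge0$, and let $\xi$ range over the tuples of $\fc$-valued polynomials in $\zeta$, one for each point of $S$. For all $\xi$ in a subspace of finite codimension, there is a meromorphic Killing field $Y$ with $P^{-1}YP=\xi+O(\zeta^{-j})$.
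\end{prop}
\begin{proof}
The holomorphic functions $C(z)$ commuting with $M(z)$ are the sections of a vector bundle $\calK$ over $\Sigma\setminus S$. Outside a discrete set, its fiber is the centralizer of $M(z)$. We will extend $\calK$ across $S$.

Near $a\in S$, solve $F_0'=F_0A$ with $F_0(0)=I$, and put $M_0=F_0(2\pi)$ and $P_0=P|_{x=0}$. Then $F_0$ is holomorphic at $a$ and commutes with $\fc$, which contains the coefficients of $Q$. Hence
$$F=P_0\,e^{xQ}F_0\,P^{-1},\qquad M=P_0\,e^{2\pi Q}M_0\,P_0^{-1}.$$
The map $\Ad(e^{2\pi Q}M_0)-1$ preserves each $\fg^\mu$, where it equals $e^{2\pi\mu(\zeta)}\Ad M_0-1$. For $\mu\ne0$ this is invertible far out along a ray on which $\operatorname{Re}\mu\to-\infty$, and so it is invertible outside a discrete set. Thus, near $a$, the sections of $\calK$ are the functions $P_0C_0P_0^{-1}$, where $C_0$ is $\fl$-valued and commutes with $M_0$.

Because $M_0$ is holomorphic at $a$, these $C_0$ are the sections of a vector bundle over a full neighborhood of $a$. This extends $\calK$ to $\Sigma$. The Killing field belonging to $C_0$ satisfies
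\begin{equation}\label{localY}
P^{-1}YP=F_0^{-1}C_0F_0,
\end{equation}
so sections of $\calK$ with poles on $S$ give meromorphic Killing fields. Since $\Sigma$ is compact, $\calK(kS)$ is generated by its global sections for large $k$. Hence $U$ is finite-gap.

Finally, $C_0=\xi$ is a meromorphic section of $\calK$ near $S$. The obstruction to matching it, modulo $O(\zeta^{-j})$, with a global section having poles only on $S$ lies in $H^1(\Sigma,\calK(-jS))$. This space is finite-dimensional and the obstruction is linear in $\xi$. As $F_0$ commutes with $\xi$, the last assertion follows from \eqref{localY}.
\end{proof}

\section{Approximation by Finite-Gap Lax Matrices}
In applications, a Lax matrix is often normalized at some point of $\Sigma$. To preserve such normalizations we fix a finite invariant set $Z\subset\Sigma$, possibly empty. Throughout this section we assume that
\begin{equation}\label{rigid}
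H^1\bigl(\Sigma,\fg\otimes\calO(-Z)\bigr)^K=0.
\end{equation}
{\em This holds automatically when $\Sigma=\CP^1$ and $Z$ has at most one point.}

Let $C_R$ be the union of the circles $|\zeta|=R$, one for each point of $S$. Let $\Delta_R$ be the union of the discs $R<|\zeta|\le\infty$, and let $\Sigma_R$ be the complement of $\Delta_R\cup C_R$. Fix $R_0$ so large that the discs in $\Delta_{R_0}$ are disjoint and miss $Z\setminus S$, and that all given germs are defined on them. We take $R\ge3R_0$. In estimates, $c$ denotes constants independent of $R$.

The Sobolev space $H^1(C_R)$ is defined using the angle $\theta=\arg\zeta$. For integers $s\ge1$, let $\|\cdot\|_s$ be the norm of
$$\calH^s=H^s\bigl(\R/2\pi\Z;\,H^1(C_R)\bigr).$$
For matrix-valued functions we have
$$\|\phi\psi\|_s\le c\|\phi\|_s\|\psi\|_s,\qquad \sup_{\zeta\in C_R}\|\phi(\cdot,\zeta)\|_{H^s}\le c\|\phi\|_s.$$
A fixed meromorphic germ of order $O(\zeta^j)$ has norm $O(R^j)$.

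\subsection{Two linear problems}
The first lemma provides a substitute for the Cauchy projection.

\begin{lemma}\label{cauchy}
There is a real-linear operator $\Pi$ on the equivariant $\fg$-valued functions in $H^1(C_R)$, with norm at most $c$, such that:
\begin{enumerate}
\item[(a)] $\Pi\phi$ extends holomorphically to $\Sigma_R$ and vanishes on $Z\setminus S$;
\item[(b)] $\phi-\Pi\phi$ extends holomorphically to $\Delta_R$ and vanishes on $Z\cap S$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the circle around $a$, expand $\phi=\sum\phi_j\zeta^j$. Let $\phi^\sharp$ be the sum over $j\ge1$ if $a\notin Z$, and over $j\ge0$ if $a\in Z$. On the annuli $R_0<|\zeta|<2R_0$ this function is holomorphic, equivariant, and bounded by $c\|\phi\|$.

By \eqref{rigid}, the Mayer--Vietoris sequence, and averaging over $K$, every equivariant holomorphic function on these annuli has the form $u-v$. Here $u$ and $v$ are equivariant, vanish on $Z$, and are holomorphic on $\Sigma_{2R_0}$ and $\Delta_{R_0}$ respectively. The map $(u,v)\mapsto u-v$ is a continuous surjection of Fr\'echet spaces with finite-dimensional kernel. So it has a continuous linear right inverse, which does not involve $R$.

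Use this inverse to write $\phi^\sharp=u-v$. Define $\Pi\phi$ to be $u$ on $\Sigma_{2R_0}$ and $\phi^\sharp+v$ for $R_0<|\zeta|\le R$. Then $\phi-\Pi\phi=(\phi-\phi^\sharp)-v$, which gives (a) and (b). The norm bound holds because $|v|\le c\|\phi\|$ for $|\zeta|\ge2R_0$.
\end{proof}

Applied for each $x$, the operator $\Pi$ is bounded in the norms $\|\cdot\|_s$, uniformly in $R$. The second lemma chooses the radius.

\begin{lemma}\label{circles}
Let $A$ be $\fl$-valued and holomorphic near $S$. Put $D=Q+A$ and $\nabla=\di+\ad D$, and fix $s\ge1$. There are arbitrarily large $R$ such that, for every $\zeta\in C_R$, the operator $\nabla$ is invertible on periodic $\fm$-valued functions, with
\begin{equation}\label{pointbound}
\|\nabla^{-1}\phi\|_{H^s}\le c\|\phi\|_{H^s}.
\end{equation}
For these radii and $\fm$-valued $\phi\in\calH^s$,
\begin{equation}\label{circlebound}
\|\nabla^{-1}\phi\|_{s+1}\le cR^{2p}\|\phi\|_s.
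\end{equation}
If $A$ depends smoothly on parameters, the same radii and constants serve on a neighborhood of any given parameter value.
\end{lemma}
\begin{proof}
Fix $a\in S$ and $\mu\neq0$, and first replace $A$ by $A(x,a)$. By Floquet's theorem, a periodic change of basis in $\fg^\mu$ turns $\di+\ad A(x,a)$ into $\di+B$ with $B$ constant. The operator then acts on the $j$th Fourier mode by $\ri j+\mu(\zeta)+B$. Let $\Omega$ be the set of $\lambda\in\C$ for which some $\ri j+\lambda+B$ is singular. This is a finite union of translates of $\ri\Z$. If $\operatorname{dist}(\mu(\zeta),\Omega)\ge\epsilon$, then \eqref{pointbound} holds with a constant that depends on $\epsilon$ but not on $\zeta$.

Let $k=\deg\mu\ge1$ and $\epsilon\le1$, and consider an annulus $r\le|\zeta|\le2r$ with $r$ large. Only $O(r^k)$ points of $\Omega$ lie within distance $1$ of its image under $\mu$. On the unit disc about such a point, each of the $k$ branches of $\mu^{-1}$ has derivative $O(r^{1-k})$. Hence the radii $R\in[r,2r]$ for which $\operatorname{dist}(\mu(\zeta),\Omega)<\epsilon$ somewhere on $|\zeta|=R$ form a set of measure $O(\epsilon r)$. There are finitely many pairs $(a,\mu)$. For a fixed small $\epsilon$, therefore, every such interval contains a radius that works for all of them.

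On $C_R$ we have $A(x,\zeta)-A(x,a)=O(R^{-1})$, so a Neumann series gives \eqref{pointbound} for $\nabla$ itself. The same series absorbs a small change of the parameters. Finally, $X=\nabla^{-1}\phi$ satisfies
$$\nabla X_\theta=\phi_\theta-[D_\theta,X],\qquad X'=\phi-[D,X].$$
The first identity gives $\|X\|_s\le cR^p\|\phi\|_s$, and then the second gives \eqref{circlebound}.
\end{proof}

\subsection{The gluing construction}

\begin{prop}\label{glue}
Let $U$ be a Lax matrix of type $Q$, not necessarily global, and let $r,s\ge1$ be integers. For arbitrarily large $R$ there are equivariant $\fg$-valued functions $\eta(x,z)$ and $y(x,z)$, holomorphic on $\Sigma_R$ and vanishing on $Z\setminus S$, with the following properties.
\begin{enumerate}
\item[(a)] $\|\eta(\cdot,z)\|_{H^s}+\|y(\cdot,z)\|_{H^{s+1}}\le R^{-r}$ for all $z\in\Sigma_R$.
\item[(b)] The matrix $\tU=(U+\eta)^{\exp y}$ continues holomorphically across $C_R$ to $\Delta_R\setminus S$, and is a split Lax matrix of type $Q$.
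\item[(c)] The leading data of $\tU$, in a gauge that splits it, differ from those of $U$ by at most $R^{-r}$ in $H^s$. They equal those of $U$ on $Z\cap S$.
\end{enumerate}
If $U$ and its gauge depend smoothly on $\tau\in\R^k$, then there is a fixed ball about $\tau=0$ on which the same radii serve and the construction is smooth in $\tau$.
\end{prop}
\begin{proof}
Choose $N>5p+r$, put $U$ in the form \eqref{normalform}, and write $D=Q+A$. Take $R$ as in Lemma \ref{circles}. Then
$$\|P^{\pm1}\|_{s+1}\le c,\qquad\|D\|_s\le cR^p,\qquad\|\rho\|_s\le cR^{-N}.$$
All functions in this proof are equivariant, so we work in real Banach spaces.

{\em Step 1: exact splitting on the circles.} Our unknowns are an $\fm$-valued $X\in\calH^{s+1}$ and an $\fl$-valued $\delta\in\calH^s$. To $\delta$ we associate
$$\eta=\Pi(P\delta P^{-1}),\qquad \sigma=P^{-1}\bigl((1-\Pi)(P\delta P^{-1})\bigr)P.$$
Both depend linearly on $\delta$ and have norm at most $c\|\delta\|_s$. The function $\eta$ is holomorphic on $\Sigma_R$, the function $\sigma$ is holomorphic on $\Delta_R$, and
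$$(U+\eta)^P=D+\rho+\delta-\sigma\quad\text{on }C_R.$$
We will solve the equation
\begin{equation}\label{keyeq}
(D+\rho+\delta-\sigma)^{\exp X}=D-\sigma_\fl .
\end{equation}
Its right-hand side is $\fl$-valued and differs from $Q$ by a holomorphic function on $\Delta_R$.

Equation \eqref{keyeq} reads $\rho+\calL(X,\delta)+\calN(X,\delta)=0$, where
\begin{align*}
\calL(X,\delta)&=\nabla X+\delta-\sigma_\fm,\\
\calN(X,\delta)&=(e^{-\ad X}-1+\ad X)D+(e^{-\ad X}-1)(\rho+\delta-\sigma)\\
&\qquad+e^{-X}(e^X)'-X'.
\end{align*}
The operator $\calL$ is triangular. Indeed, the unique solution of $\calL(X,\delta)=\phi$ is
$$\delta=\phi_\fl,\qquad X=\nabla^{-1}(\phi_\fm+\sigma_\fm).$$
Give $w=(X,\delta)$ the norm $\|w\|=\|X\|_{s+1}+\|\delta\|_s$. Then $\|\calL^{-1}\|\le cR^{2p}$ by \eqref{circlebound}. We also have $\calN(0)=0$, and for $\|w\|\le1$ the derivative of $\calN$ satisfies
$$\|d\calN(w)\|\le c\,(R^p\|w\|+R^{-N}).$$
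Choose $c_1$ with $\|\calL^{-1}\rho\|\le c_1R^{2p-N}$. On the ball $\|w\|\le2c_1R^{2p-N}$, the map
$$w\mapsto-\calL^{-1}\bigl(\rho+\calN(w)\bigr)$$
has Lipschitz constant $O(R^{5p-N})$. For large $R$ it is therefore a contraction of this ball into itself. Its fixed point solves \eqref{keyeq}.

{\em Step 2: factorization.} The map
$$v\mapsto\log\bigl(e^{\Pi v}e^{v-\Pi v}\bigr)$$
is real-analytic near zero on the equivariant $\fg$-valued functions in $\calH^{s+1}$, with bounds independent of $R$. Its derivative at zero is the identity. By the inverse function theorem it takes the value $PXP^{-1}$ at a unique small $v$, and $\|v\|_{s+1}=O(R^{2p-N})$. Put
$$y=\Pi v,\qquad \tP=e^{v-\Pi v}P.$$
Then $y$ is holomorphic on $\Sigma_R$, the gauge $\tP$ is holomorphic on $\Delta_R$, and $e^y\tP=Pe^X$ on $C_R$. Thus \eqref{keyeq} becomes
\begin{equation}\label{match}
(U+\eta)^{\exp y}=(Q+A-\sigma_\fl)^{\tP^{-1}}\quad\text{on }C_R.
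\end{equation}

{\em Step 3: smoothness.} Replace $U$ and $P$ by their translates under $x\mapsto x+x_0$. The estimates are unchanged, and the maps in Steps 1 and 2 depend smoothly on $x_0$. By the implicit function theorem, so do $X$, $\delta$ and $v$. By uniqueness, these solutions are the translates of the original ones. Evaluating at $x=0$, we see that the original $X$, $\delta$ and $v$ are smooth functions of $x$ with values in $H^1(C_R)$. The same argument, with the last part of Lemma \ref{circles}, gives joint smoothness in $(x,\tau)$.

{\em Step 4: conclusion.} The left side of \eqref{match} is holomorphic for $R_0<|\zeta|<R$, and the right side for $R<|\zeta|<\infty$. Both are continuous up to $C_R$. By Morera's theorem they define one holomorphic function $\tU$, and $\tU^{\tP}=Q+A-\sigma_\fl$. This proves (b). The bounds in (a) and (c) follow from the maximum principle, since $2p-N<-r$. The statements concerning $Z$ follow from Lemma \ref{cauchy}.
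\end{proof}

\begin{thm}\label{mainthm}
Assume \eqref{rigid}, and let $U$ be a global Lax matrix of type $Q$. Then there is a sequence of global, split, finite-gap Lax matrices $U_j$, with the same period, polar type and reduction group, such that $U_j\to U$ with all $x$-derivatives, uniformly on compact subsets of $\Sigma\setminus S$. The leading data of $U_j$ converge to those of $U$ and equal them on $Z\cap S$. Moreover, $U_j=U$ on $Z\setminus S$.
\end{thm}
\begin{proof}
Since $U$ is global, the formula $\tU=(U+\eta)^{\exp y}$ of Proposition \ref{glue} makes sense on all of $\Sigma_R$. So $\tU$ is global and split, and it is finite-gap by Proposition \ref{splitgap}. On a fixed compact subset of $\Sigma\setminus S$ we have $\tU-U=O(R^{-1})$ in $H^s$. To define $U_j$, take $s=j$ and then take $R$ sufficiently large.
\end{proof}

In the following examples we check that the approximating matrices have the form required by the equation. Any compatible reality condition may be included in $K$.

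\begin{nex}[$n$-Wave and Vector NLS Systems]\label{nwave}
Let $U=z\Lambda+q(x)$, where $\Lambda$ is ad-diagonalizable and $q$ takes values in $\fm=[\Lambda,\fg]$. The eigenvalues of $\Lambda$ may be complex or repeated. Take $S=Z=\{\infty\}$ and $Q=z\Lambda$. The leading data are $(I,0)$, so $U_j=z\Lambda+q_j(x)$ with $q_j\in\fm$. Thus finite-gap potentials are dense for the $n$-wave systems, and for the focusing and defocusing Manakov and matrix NLS equations.
\end{nex}

\begin{nex}[Derivative NLS]
Let $U=z^2\Lambda+zq(x)$, with $\Lambda=\diag(\ri,-\ri)$ and $q$ off-diagonal. It has type $z^2\Lambda$, with gauge $P=\exp(-z^{-1}(\ad\Lambda)^{-1}q)$. It is equivariant under $z\mapsto-z$ combined with conjugation by $\Lambda$. Take $S=\{\infty\}$ and $Z=\{0\}$. By equivariance the new gauge is diagonal at $\infty$, so $U_j$ has leading term $z^2\Lambda$. Since $U_j$ is equivariant and vanishes at $z=0$, it has the required form.
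\end{nex}

\begin{nex}[Affine Toda Equations]\label{toda}
Let $\fg$ be simple, and let $\Lambda_+$ and $\Lambda_-$ be sums of root vectors for the affine simple roots and for their negatives. Periodic Cauchy data $\phi,\psi$, with values in the Cartan subalgebra, define
$$U=z\,e^{\ad\phi}\Lambda_++\psi+z^{-1}e^{-\ad\phi}\Lambda_-.$$
Take $S=\{0,\infty\}$ and $Z=\emptyset$, and let the Coxeter automorphism act together with the corresponding rotation of $z$ \cite{Mi}. At each pole, the new gauge is fixed by this automorphism and is close to the old one, so it lies in the maximal torus. Hence
$$U_j=z\,e^{\ad\phi_1}\Lambda_++\psi_1+z^{-1}e^{-\ad\phi_2}\Lambda_-,$$
with $\phi_1,\phi_2$ close to $\phi$. The gauge $\exp\frac12(\phi_1-\phi_2)$ restores the original form.
\end{nex}

\begin{nex}[Landau--Lifshitz Equation]
Here $\Sigma$ is a torus, and $(\Z/2)^2$ acts by half-period translations and by conjugation with the Pauli matrices $\sigma_\alpha$. The Lax matrix is $U=-\ri\sum w_\alpha(z)s_\alpha(x)\sigma_\alpha$, where the $w_\alpha$ are elliptic functions and $\sum s_\alpha^2=1$ \cite{FT}. Translations act trivially on $H^1(\Sigma,\calO)$, and $\mathfrak{sl}(2,\C)$ has no nonzero invariant vector. So \eqref{rigid} holds with $Z=\emptyset$. The functions $w_\alpha\sigma_\alpha$ span the equivariant functions with simple poles at the half-periods, and the polar type fixes $\sum s_\alpha^2$. Thus $U_j$ has the same form as $U$.
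\end{nex}

\subsection{Time evolution}
The flows of the hierarchy are labelled by equivariant tuples $\xi$ of $\fc$-valued polynomials in $\zeta$. A solution of the $\xi$-flow is a smooth family $U(x,t,z)$ of global Lax matrices of type $Q$ such that
\begin{equation}\label{zc}
U_t=V'+[U,V],\qquad P^{-1}VP=\xi+O(1)\ \text{ near }S.
\end{equation}
Here $V$ is holomorphic on $\Sigma\setminus S$, and $P(x,t,z)$ is a smooth family of gauges as in \eqref{normalform}, for some $N\ge1$.

\begin{prop}\label{flowprop}
A solution of \eqref{zc} on $[0,T]$ that is finite-gap at $t=0$ is finite-gap for all $t$.
\end{prop}
\begin{proof}
Solve $\Phi_t=\Phi V$ with $\Phi|_{t=0}=I$. Then $U(t)=U(0)^\Phi$, so conjugation by $\Phi$ identifies the Killing fields, and the centralizers of the monodromies, at different times. We must show that $Y(t)=\Phi^{-1}Y(0)\Phi$ is meromorphic when $Y(0)$ is.

Cover $[0,T]$ by finitely many intervals on each of which Lemma \ref{circles} holds uniformly with $s=1$. On one such interval, put $W=P^{-1}YP$ and take $\zeta\in C_R$. Norms are in $H^1$ with respect to $x$. We have $\nabla W_\fm=-[\rho,W]_\fm$, so \eqref{pointbound} gives $\|W_\fm\|\le cR^{-1}\|W\|$. Hence $\|W\|\le c\|W_\fl\|$ for large $R$.

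On the other hand, $W_t=-[\xi+O(1),W]$ and $[\xi,W]_\fl=0$. Thus $\|\di_tW_\fl\|\le c\|W_\fl\|$. By Gronwall's inequality, a bound $W=O(R^k)$ on our sequence of circles at one time implies such a bound throughout the interval. Cauchy's inequalities then show that $W$ has at worst poles on $S$.
\end{proof}

\begin{cor}
Suppose that a smooth periodic solution of \eqref{zc} on $[0,T]$ depends continuously on its initial value, in the sense that nearby smooth data give nearby smooth solutions on $[0,T]$. Then it is a limit on $[0,T]$ of finite-gap solutions with the same spatial period.
\end{cor}
\begin{proof}
Apply Theorem \ref{mainthm} at $t=0$, and then Proposition \ref{flowprop}.
\end{proof}

The hypothesis holds for every smooth solution of the vector NLS equations, the $n$-wave systems with real speeds, and the hyperbolic Toda equations. These equations are semilinear, and the usual contraction argument in $H^s$ applies to them.

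\section{Drinfeld--Sokolov Hierarchies and Closure}
The Frenet systems that interest us have a nilpotent leading coefficient. We now bring them within reach of Proposition \ref{glue}.

Let $G$ be connected and semisimple, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$. Let $\fg=\bigoplus_{j=-d}^d\fg_j$ be the decomposition into eigenspaces of $\ad h$, with $f\in\fg_{-2}$ and $\fg_d\ne0$. Suppose that $E\in\fg_d$ is such that $\Lambda=f+E$ is semisimple.

To include real forms and twisted hierarchies, let $K_0$ be a finite group of holomorphic or antiholomorphic automorphisms of $G$. We assume that each $\kappa\in K_0$ fixes $e,h,f$ and satisfies $\kappa E=\chi(\kappa)E$ for a scalar $\chi(\kappa)$. Let $\fk\subset\fg$ be the fixed subalgebra. The Lax operators of \cite{DS,dGHM,DKV} for these data are given by
\begin{equation}\label{DSlax}
\hU(x,z)=f+q(x)+zE,\qquad q(x)\in\fk^e,
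\end{equation}
where the superscript $e$ denotes the centralizer of $e$.

We recall how the gauge is fixed. The subalgebra $\fn=\fg_{\ge1}$ commutes with $E$, the map $\ad f$ is injective on it, and $\fg_{\ge-1}=[f,\fn]\oplus\fg^e$. It follows, degree by degree, that for any $\fg_{\ge-1}$-valued $u(x)$ there is a unique $g(x)\in\exp\fn$ with
\begin{equation}\label{slice}
(f+u)^g\in f+\fg^e .
\end{equation}
This $g$ is polynomial in $u$ and its derivatives. It is fixed by $K_0$ if $u$ is.

Put $\nu=d+2$ and $z=\zeta^\nu$, and write $q=\sum_{j\ge0}q_j$ with $q_j\in\fg_j$. Then
\begin{equation}\label{shear}
U=\zeta^{-h}\hU\zeta^h=\zeta^2\Lambda+q_0+\zeta^{-1}q_1+\dots+\zeta^{-d}q_d
\end{equation}
is a Lax matrix of type $Q=\zeta^2\Lambda$ at $\zeta=\infty$, with gauge $P=I$. Its reduction group $K$ consists of the pairs $(\kappa,\omega)$ with $\omega^\nu=\chi(\kappa)$. Such a pair sends $\zeta$ to $\omega\zeta$ or $\omega\bar\zeta$, and acts on $G$ by $\Ad(\omega^{-h})\circ\kappa$. The pairs with $\kappa=1$ form a cyclic subgroup of order $\nu$.

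The flows are defined as follows. Let $\xi$ be a $\fc$-valued polynomial in $\zeta$ that is equivariant under this cyclic subgroup. Let $P=I+O(\zeta^{-1})$ be an equivariant formal gauge that splits $U$. Then
$$Y_\xi=\zeta^hP\xi P^{-1}\zeta^{-h}$$
is a Laurent series in $z^{-1}$, independent of the choice of $P$. The flow is $q_t=V_\xi'+[\hU,V_\xi]$. Here $V_\xi$ is the polynomial part of $Y_\xi$, plus the unique $\fn$-valued function of $x$ that makes the right-hand side lie in $\fg^e$. The $K$-equivariant $\xi$ form an infinite-dimensional space, and their flows preserve the condition $q\in\fk^e$.

\begin{lemma}\label{submersion}
The map taking $q$ to the monodromy $M_q$ of $f+q$ is a submersion into the fixed group $G^{K_0}$.
\end{lemma}
\begin{proof}
The derivative in the direction $v$ is $\bigl(\int_0^{2\pi}FvF^{-1}dx\bigr)M_q$. The real part of the Killing form is nondegenerate on $\fk$. Suppose that $C\in\fk$ is orthogonal to all of these integrals. Then $Y=F^{-1}CF$ is orthogonal to $\fk^e$ on $[0,2\pi]$, so it takes values in $[e,\fk]$. Also $Y'+[f+q,Y]=0$.

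If $Y\ne0$, let $Y_j$ be its lowest component that does not vanish identically. The part of degree $j-2$ of the equation is $[f,Y_j]=0$. But $\ker(\ad f)\cap[e,\fg]=0$, a contradiction. Hence $C=0$.
\end{proof}

\begin{thm}\label{DSthm}
Every smooth periodic $\fk^e$-valued potential $q$ is a $C^\infty$ limit of such potentials $\tq$, with the same period, for which $f+\tq+zE$ is finite-gap. For each $\tq$ and all $\xi$ in a subspace of finite codimension, $V_\xi$ is a Killing field, so that $\tq$ is stationary under the $\xi$-flow. In addition, we may impose either one of the following conditions:
\begin{enumerate}
\item[(a)] $M_{\tq}=M_q$;
\item[(b)] $\tq_0=q_0$, provided that $E$ commutes with $\fg^e\cap\fg_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition \ref{glue} to \eqref{shear}, on the $\zeta$-sphere with $S=Z=\{\infty\}$. We first show that $\zeta^h\tU\zeta^{-h}$ is a polynomial in $z$. The functions $\eta$ and $y$ are power series in $\zeta$. By equivariance, a term $\zeta^iX$ with $X\in\fg_j$ occurs in them only if $\nu$ divides $i+j$. Since $i+j\ge-d>-\nu$, we then have $i+j\ge0$. Conjugation by $\zeta^h$ therefore turns $\eta$ and $y$ into holomorphic functions of $z$ near $z=0$. So $\zeta^h\tU\zeta^{-h}$ is entire in $z$, and it has a pole at infinity.

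Next we identify this polynomial. A term $z^kX$ with $X\in\fg_j$ contributes $\zeta^{k\nu-j}X$ to $\tU$. The exponent is at least $2$ unless $k=0$ and $j\ge-1$. Since $\tP(x,\infty)=I$, we have $\tU=\zeta^2\Lambda+O(\zeta)$. Hence
$$\zeta^h\tU\zeta^{-h}=f+u(x)+zE,\qquad u\in\fk\cap\fg_{\ge-1}.$$
Since $\tU\to U$ on $|\zeta|=1$, we have $u\to q$ in $H^s$ as $R\to\infty$. Define $\tq$ by $f+\tq=(f+u)^g$, as in \eqref{slice}. This costs a fixed number of derivatives and $s$ is arbitrary, so $\tq$ approximates $q$ in any given $C^k$ norm.

We have $\zeta^{-h}g\zeta^h=I+O(\zeta^{-1})$. So the matrix \eqref{shear} for $\tq$ is split by a convergent equivariant gauge $P=I+O(\zeta^{-1})$, and it has the same leading data as $U$. By Lemma \ref{formal}(b), $(\tq_0)_\fl=(q_0)_\fl$. Under the hypothesis of (b) we have $\fg^e\cap\fg_0\subset\fl$, and (b) follows.

Now apply Proposition \ref{splitgap} to $f+\tq+\zeta^\nu E$, with the meromorphic gauge $\zeta^hP$. It gives Killing fields that are polynomial in $\zeta$ and generically span the centralizer of the monodromy. Write each of them as $\sum_{i=0}^{\nu-1}\zeta^iY^{(i)}(x,z)$. The $Y^{(i)}$ are Killing fields polynomial in $z$, so $f+\tq+zE$ is finite-gap.

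The second part of that proposition, with $j=d+1$, gives a polynomial Killing field $Y=Y_\xi+O(\zeta^{-1})$ for all $\xi$ in a subspace of finite codimension. Then $Y$ is the polynomial part of $Y_\xi$. The $\fn$-valued correction vanishes by uniqueness, and $V_\xi=Y$.

It remains to arrange (a). By Lemma \ref{submersion} there is a family $q_\tau=q+\sum\tau_iv_i$ for which $\tau\mapsto M_{q_\tau}$ is a local diffeomorphism onto a neighborhood of $M_q$ in $G^{K_0}$. Let $\beta$ be its inverse. The construction above gives potentials $\tq_\tau$ that are continuous in $\tau$. They converge to $q_\tau$ in $C^k$ as $R\to\infty$, uniformly on a fixed ball. For any small $\epsilon$, and then $R$ large, the map
$$\tau\mapsto\tau-\beta(M_{\tq_\tau})$$
sends the ball $|\tau|\le\epsilon$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $M_{\tq_\tau}=M_q$. Taking $\epsilon$ small and $R$ large makes this potential as close to $q$ as we wish.
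\end{proof}

\begin{cor}\label{scalarcor}
Let $L=\di^n+u_{n-2}\di^{n-2}+\dots+u_0$ have smooth periodic complex coefficients. Then $L$ is a $C^\infty$ limit of operators of the same form and period, each of which commutes with differential operators of all sufficiently large orders. If $L$ is real, or if $\ri^nL$ is formally self-adjoint, the approximating operators can be taken to be so as well. The conjugacy class of the monodromy of $L\psi=0$ can also be preserved.
\end{cor}
\begin{proof}
Take $\fg=\mathfrak{sl}(n,\C)$ with $f$ principal. By \cite{DS}, an invertible differential-polynomial change of variables identifies \eqref{DSlax} with $L\psi=z\psi$. The flows become the linear combinations of $L_t=[(L^{j/n})_+,L]$. The symmetry $L\mapsto\overline L$ comes from complex conjugation, and $L\mapsto(-1)^nL^*$ from its composition with the contragredient involution fixing $e,h,f$. Both can be included in $K_0$.

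By Theorem \ref{DSthm}, an approximating operator $\widetilde L$ commutes with $\sum c_j(\widetilde L^{j/n})_+$ for all finite sequences $(c_j)$ in a subspace of finite codimension. In such a subspace, all but finitely many $j$ occur as the index of the last nonzero entry.
\end{proof}

\begin{nex}[Matrix Hill Operators]
In $\mathfrak{sl}(2n,\C)$, take the block matrices $f=\left(\begin{smallmatrix}0&0\\I&0\end{smallmatrix}\right)$ and $E=e=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. Potentials with $q_0=0$ correspond to the equations $\psi''=\psi(W+z)$, with $W$ an $n\times n$ matrix. By Theorem \ref{DSthm}(b), finite-gap potentials $W$ are dense among smooth periodic ones. Using the real form $\mathfrak{su}(n,n)$ gives the same result for Hermitian $W$.
\end{nex}

\section{Legendrian and Transverse Knots}
We use the moving frames of \cite{CI21}. The sphere $S^3$ is the set of null lines in $\C^3$ for a Hermitian form of signature $(2,1)$. A regular curve $\gamma$ with null lift $\Gamma$ is Legendrian if $\langle\Gamma',\Gamma\rangle=0$, and transverse if $\langle\Gamma',\Gamma\rangle$ never vanishes. We orient transverse curves so that $\operatorname{Im}\langle\Gamma',\Gamma\rangle>0$.

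Choose coordinates in which $\langle v,w\rangle=\ri(v_3\bar w_1-v_1\bar w_3)+v_2\bar w_2$. A {\em framing} of $\gamma$ is then an $SU(2,1)$-valued function $F(x)$ whose first column is a lift of $\gamma$. In the notation of \S4 we take $G=SL(3,\C)$ and $\fk=\mathfrak{su}(2,1)$. We write $E_{ij}$ for the matrix units and put $E=E_{13}$.

\begin{nex}[Legendrian Curves]\label{Lex}
By \cite[\S2]{CI21}, a Legendrian curve has a normalized framing, unique up to a cube root of unity. It satisfies $F'=F\hU(x,0)$, where
$$\hU(x,z)=\begin{pmatrix}0&k&\ell+z\\1&0&-\ri k\\0&\ri&0\end{pmatrix}$$
and $k,\ell$ are real. This is the general matrix \eqref{DSlax} for
$$f=E_{21}+\ri E_{32},\qquad h=\diag(2,0,-2),\qquad e=2(E_{12}-\ri E_{23}).$$
Here $\Lambda^3=\ri I$, so $\Lambda$ is semisimple. The first column of a solution of $F'=F\hU$ satisfies
$$\Gamma'''-k\Gamma'-(k\Gamma)'-\ri\ell\,\Gamma=\ri z\,\Gamma.$$
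Thus the flows of \S4 form the Boussinesq hierarchy, whose realization by Legendrian curves was found in \cite{CI21}. If $\gamma$ has period $2\pi$, then $k,\ell$ are periodic and $M_q$ is a scalar cube root of unity.
\end{nex}

\begin{nex}[Transverse Curves]\label{Tex}
Take $f=E_{31}$, $h=\diag(1,0,-1)$ and $e=E_{13}$. Then $\Lambda$ has eigenvalues $0,\pm1$, and \eqref{DSlax} becomes
$$\hU(x,z)=\begin{pmatrix}\ri k&\ell&m+z\\0&-2\ri k&-\ri\bar\ell\\1&0&\ri k\end{pmatrix},$$
with $k,m$ real and $\ell$ complex. At $z=0$ this is the Frenet matrix of \cite[\S4]{CI21}, except that we leave the phase of $\ell$ free in order to allow inflection points. After $k$ is gauged away, it is equivalent to the Yajima--Oikawa Lax matrix of \cite{CI24}, with $z$ the square of the spectral parameter used there.

Every closed transverse curve has a periodic framing of this kind. Indeed, the stabilizer of a null line is connected, so some periodic framing $F$ exists. The $(3,1)$-entry of $F^{-1}F'$ is positive, and a gauge $\diag(\lambda,1,\lambda^{-1})$ makes it equal to $1$. We then apply \eqref{slice}, which leaves the first column unchanged. The remaining freedom is a gauge $\diag(e^{\ri\theta},e^{-2\ri\theta},e^{\ri\theta})$. This fixes $E$, so it does not affect the finite-gap property.
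\end{nex}

In either case we call $\gamma$ {\em finite-gap} if $\hU$ is. For equivariant $\xi$, the equation $F_t=FV_\xi(x,0)$ defines the geometric flow that induces the $\xi$-flow on the invariants.

\begin{thm}\label{curvethm}
Every closed Legendrian (respectively, transverse) curve in $S^3$ is a $C^\infty$ limit of closed Legendrian (respectively, transverse) finite-gap curves with the same period. For each of these curves, and all equivariant $\xi$ in a subspace of finite codimension, the $\xi$-flow moves the curve by a one-parameter subgroup (possibly trivial) of $SU(2,1)$.
\end{thm}
\begin{proof}
After a congruence we may assume that the framing of Example \ref{Lex} or \ref{Tex} satisfies $F(0)=I$. Its monodromy $M_q$ is scalar. Choose $\tq$ by Theorem \ref{DSthm}(a), and solve $\widetilde F'=\widetilde F(f+\tq)$ with $\widetilde F(0)=I$. Then $\widetilde F$ takes values in $SU(2,1)$. By the form of $f+\tq$, its first column spans a regular curve $\widetilde\gamma$ that is Legendrian or transverse, respectively. Since $M_{\tq}=M_q$ is scalar, $\widetilde\gamma$ is closed. It tends to $\gamma$ in $C^\infty$ as $\tq\to q$.

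If $V_\xi$ is a Killing field, then $V_\xi(x,0)=\widetilde F^{-1}C\widetilde F$ for a constant $C\in\mathfrak{su}(2,1)$. Hence $e^{tC}\widetilde F(x)$ solves the $\xi$-flow.
\end{proof}

\begin{cor}\label{knotcor}
Every Legendrian isotopy class and every transverse isotopy class of knots in the standard contact $S^3$ contains a finite-gap curve with the properties in Theorem \ref{curvethm}.
\end{cor}
\begin{proof}
A Legendrian knot has a neighborhood contactomorphic to a neighborhood of the zero section in $J^1(S^1)$. Any $C^1$-close Legendrian curve is the 1-jet of a small function, and scaling that function gives a Legendrian isotopy. For transverse knots it is enough to note that transverse embeddings form a $C^1$-open set. Now apply Theorem \ref{curvethm}.
\end{proof}

With $\fk=\mathfrak{sl}(n,\R)$ and $f$ principal, the proof of Theorem \ref{curvethm} also gives density of closed finite-gap curves among closed starlike curves in centroaffine $\R^n$. For $n=3$ these are the curves studied in \cite{CIM}.

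\section{Discussion and Open Questions}
The gluing construction uses two features of a Lax operator: it can be split to any finite order at its poles, and its resonances can be avoided by circles. The following questions lie beyond our results.

\subsection*{Variable Polar Parts}
We assumed that the eigenvalues of the polar part do not depend on $x$. This excludes, for example, the Camassa--Holm equation when the momentum changes sign. Turning points then obstruct Lemmas \ref{formal} and \ref{circles}, and we do not know the closure of the smooth finite-gap potentials.

\subsection*{Ill-Posed Flows}
The approximation of initial data requires no well-posedness, but our approximation of solutions on a time interval does. It would be interesting to have a theorem of Runge type for smooth solutions of elliptic equations, such as the elliptic Toda equations on an annulus.

\subsection*{Complexity of Knots}
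By Corollary \ref{knotcor}, each Legendrian or transverse knot type has a least spectral genus among its finite-gap representatives. Our proof gives no bound for this number in terms of a diagram. One may ask how it compares with the crossing number, and whether it distinguishes knots with the same classical invariants.

\end{document}
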